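\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Lap}{\mathcal L}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\sc A short proof of uniform resolvent and Strichartz estimates for critically singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the uniform weighted resolvent estimates of Bouclet and Mizutani for Schr\"odinger operators with critically singular potentials, and of the resulting uniform Sobolev and global Strichartz estimates, endpoints included. The Helmholtz equation is tested against one function, which needs no regularization, and the computation is the same for all spectral parameters and all dimensions $n\ge2$. The Strichartz estimates follow by comparing the Laplace transforms of the free and perturbed solutions. We also show that the condition $V\in L^{n/2,\infty}$, previously added for the Sobolev and endpoint estimates, follows from the other hypotheses.
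\end{abstract}

\section{Introduction}

The resolvent of a self-adjoint operator blows up in norm as the spectral parameter approaches the spectrum. For the Laplacian on $\R^n$, $n\ge3$, the blow-up disappears if the resolvent is placed between two weights $|x|^{-1}$ \cite{KY}, between two Morrey-Campanato weights \cite{ChSa,ChRu}, or between suitable Lebesgue spaces \cite{KRS}. Through the work of Kato \cite{Kato} and Rodnianski-Schlag \cite{RoSc}, bounds of this kind for
$$H=-\Delta+V(x)$$
lead to global-in-time Strichartz estimates for $e^{-itH}$.

When $V$ scales like $|x|^{-2}$, such bounds are usually proved with multipliers. Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST} treated the weight $|x|^{-1}$, assuming $|x|^2V\in L^\infty$ and two positivity conditions on every sphere centered at the origin. They use a Morawetz multiplier, cutoffs at zero and at infinity, and a specially designed weighted Hardy inequality (see also \cite{MZZ}). Barcel\'o, Vega and Zubeldia \cite{BVZ} worked with conditions on quadratic forms, by combining several identities and splitting the complex plane into regions. A recent account of their method, and of the regularizations it calls for, is given in \cite{CoKr}. Building on \cite{BVZ} and on an abstract perturbation theory, Bouclet and Mizutani \cite{BM} obtained resolvent estimates with Morrey-Campanato weights, uniform Sobolev estimates and all admissible Strichartz estimates, for potentials which may have further singularities away from the origin. The later compactness method of \cite{Miz} needs no repulsivity, but it applies to the closure of $C_0^\infty$ in $L^{n/2,\infty}$, which does not contain $|x|^{-2}$.

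The purpose of this paper is to prove these three theorems of \cite{BM} in a simpler way. We use the multiplier of \cite{BPST}, written in a gauge similar to that of \cite{BVZ}. Let $u=(H-z)^{-1}f$ and $z=-(a+ib)^2$ with $a>0$. The simplification comes from the following observations.
\begin{itemize}
\item The \emph{free} Helmholtz equation satisfied by $x_ju$ shows that $x_ju$ has two derivatives in $L^2$. The multiplier therefore lies in the form domain of $H$, and there is nothing to regularize.
\item In terms of $v=e^{ib|x|}u$, the parameter $b$ contributes a purely imaginary term. What is left is a virial computation at the negative energy $-a^2$. Its error terms are controlled by the inequality $a^2\|u\|_{L^2}^2\le|\scal{f,u}|$, which holds on all of $\C\setminus[0,\infty)$.
\item The result is a bound on $\nabla v$, and $|v|=|u|$. This already allows any Morrey-Campanato weight on one side of the resolvent, so the resolvent identity need not be iterated.
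\item The two resolvent identities, applied to the Laplace transform of the solution, give the homogeneous and inhomogeneous Strichartz estimates together. No weak Duhamel formula has to be set up.
\end{itemize}
The paper \cite{BM} also contains an independent result on long range potentials, proved by Mourre theory under different hypotheses. We do not discuss it here.

\section{Notation and main results}

We write $r=|x|$, $\partial_r=r^{-1}x\cdot\nabla$, $\scal{f,g}=\int f\bar g\,dx$ and $\|f\|=\|f\|_{L^2}$. Sobolev spaces are denoted by $\Hs^s$ and Lorentz spaces by $L^{p,q}$. For $n\ge3$ we set $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. For $1\le\sigma\le q<\infty$, the Morrey-Campanato space $M^{q,\sigma}$ is defined by the norm
$$\|W\|_{M^{q,\sigma}}=\sup_{x\in\R^n,\ \ell>0}\ell^{\frac nq-\frac n\sigma}\|W\|_{L^\sigma(B(x,\ell))}.$$
The potential $V\in L^1_{\rm loc}(\R^n\setminus0)$ is real, and $x\cdot\nabla V$ is taken in the sense of distributions on $\R^n\setminus0$. Throughout the paper, $V$ satisfies one of the following assumptions, according to the dimension.

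\begin{assumption}[$n\ge3$]\label{A3}
For some $\frac{n-1}2<\sigma\le\frac n2$ we have $rV\in M^{n,2\sigma}$ and $x\cdot\nabla V\in M^{\frac n2,\sigma}$. Moreover, for some $\delta_0>0$ and all $f\in C_0^\infty(\R^n\setminus0)$,
$$\scal{(-\Delta+V)f,f}\ge\delta_0\|\nabla f\|^2,\qquad \scal{(-\Delta-V-x\cdot\nabla V)f,f}\ge\delta_0\|\nabla f\|^2.$$
\end{assumption}

\begin{assumption}[$n=2$]\label{A2}
We have $r^2V\in L^\infty$ and, for some $\delta_0>0$, almost everywhere,
$$V>0,\qquad (1+\delta_0)V\le-x\cdot\nabla V\le\delta_0^{-1}V.$$
\end{assumption}

Let $H\ge0$ be the operator associated with the closure of the form of $-\Delta+V$ on $C_0^\infty(\R^n\setminus0)$. We set $R(z)=(H-z)^{-1}$ and $R_0(z)=(-\Delta-z)^{-1}$. Constants implicit in $\lesssim$ depend only on $n$, $\sigma$, $V$ and the Lebesgue exponents. In particular they never depend on $z$.

\begin{theorem}[Uniform weighted resolvent estimates]\label{T1}
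Let $z\in\C\setminus[0,\infty)$.

\noindent{\rm(1)} If $n\ge3$, then for all $w_1,w_2\in M^{n,2\sigma}$ and $f\in C_0^\infty(\R^n)$,
$$\|w_1R(z)w_2f\|\lesssim\|w_1\|_{M^{n,2\sigma}}\|w_2\|_{M^{n,2\sigma}}\|f\|.$$
{\rm(2)} If $n=2$, then $\|V^{\frac12}R(z)V^{\frac12}f\|\lesssim\|f\|$ for all $f\in C_0^\infty(\R^2\setminus0)$.
\end{theorem}

\begin{theorem}[Uniform Sobolev estimates]\label{T2}
If $n\ge3$, then
$$\|R(z)f\|_{L^{2^*,2}}\lesssim\|f\|_{L^{2_*,2}},\qquad z\in\C\setminus[0,\infty),\quad f\in L^2\cap L^{2_*,2}.$$
\end{theorem}

A pair $(p,q)\in[2,\infty]^2$ is admissible if $\frac2p+\frac nq=\frac n2$ and $(n,p,q)\ne(2,2,\infty)$. We write $\Gamma_HF(t)=\int_0^te^{-i(t-s)H}F(s)\,ds$ and $\Gamma_0=\Gamma_{-\Delta}$.

\begin{theorem}[Global Strichartz estimates]\label{T3}
Let $n\ge3$, or let $n=2$ and $V\in L^1$. Let $(p,q)$ and $(\tilde p,\tilde q)$ be any admissible pairs. Then, for $\psi\in L^2$ and $F\in L^1_{\rm loc}(\R;L^2)\cap L^{\tilde p'}(\R;L^{\tilde q',2})$, the function $u=e^{-itH}\psi-i\Gamma_HF$ satisfies
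$$\|u\|_{L^p(\R;L^{q,2})}\lesssim\|\psi\|+\|F\|_{L^{\tilde p'}(\R;L^{\tilde q',2})}.$$
\end{theorem}

\begin{remark}
These are Theorems 2.5, 2.8 and 2.11 of \cite{BM} (we follow the numbering of the arXiv version), with fewer hypotheses. There, Theorem \ref{T2} and the endpoint cases of Theorem \ref{T3} are stated under the further condition $V\in L^{\frac n2,\infty}$, which is automatic by Lemma \ref{weak}. For $n=2$, we do not need the conditions $V^{-1}\in L^1_{\rm loc}$ and $r^2(x\cdot\nabla)^2V\in L^\infty$.
\end{remark}

\begin{remark}
Section \ref{S4} replaces Appendix B of \cite{BM}, with its five identities, its regularization of the generator of dilations, its weighted Hardy inequality and its two regions for $z$. The abstract theory of \cite[Section 4]{BM} is not used. Neither are the free uniform Sobolev inequality, complex powers of $R_0(z)$, or two-weight bounds for fractional integrals. Beyond textbook material, the only result quoted for Theorems \ref{T1} and \ref{T2} is the Fefferman-Phong inequality. For Theorem \ref{T3} we also quote the free Strichartz estimates and, when $n=2$, the Christ-Kiselev lemma. All three are used in \cite{BM} as well.
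\end{remark}

Section \ref{S3} collects facts on function spaces and on the form domain of $H$. Section \ref{S4} contains the main estimate. Section \ref{S5} recalls, with proofs, the known free estimates that we need. The theorems are proved in Section \ref{S6}.

\section{Preliminary materials}\label{S3}

\subsection{Lorentz and Morrey-Campanato spaces}

In this paragraph $n\ge3$. The spaces $M^{q,\sigma}$ grow as $\sigma$ decreases, so we may and do assume $\sigma<\frac n2$. Then $L^{n,\infty}$ is continuously embedded in $M:=M^{n,2\sigma}$. Since $\sigma>1$, the Fefferman-Phong inequality \cite[Chapter II]{Fef} holds:
\begin{equation}\label{FP}
\|wf\|\lesssim\|w\|_M\|\nabla f\|,\qquad w\in M,\quad f\in\Hs^1.
\end{equation}
The case $w=r^{-1}$ is Hardy's inequality. We also recall that $L^{2^*,2}$ is the dual of $L^{2_*,2}$, and that multiplication by a function in $L^{n,\infty}$ is bounded from $L^{2^*,2}$ to $L^2$ and from $L^2$ to $L^{2_*,2}$ (see \cite[Section 1.4]{Gra}).

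\begin{lemma}\label{weak}
We have $V\in L^{\frac n2,\infty}$. Hence $|V|^{\frac12}\in L^{n,\infty}\subset M$.
\end{lemma}

\begin{proof}
The condition $rV\in M$ gives $\int_{\ell<r<2\ell}|V|^{2\sigma}\lesssim\ell^{n-4\sigma}$ for all $\ell>0$. As $4\sigma>n$, a dyadic summation gives the same bound for the integral over $\{r>\ell\}$. Therefore
\[|\{|V|>\ell^{-2}\}|\le|B(0,\ell)|+\ell^{4\sigma}\int_{r>\ell}|V|^{2\sigma}\lesssim\ell^n.\qedhere\]
\end{proof}

\subsection{The self-adjoint realization}

Let $n\ge2$, $\rho=|V|^{\frac12}$ and $\G=\{f\in\Hs^1:\rho f\in L^2\}$, with its natural norm. If $n\ge3$, then $\G=\Hs^1$ by \eqref{FP}. If $n=2$, then $\rho\lesssim r^{-1}$. In both cases,
\begin{equation}\label{member}
f\in\Hs^1\ \text{ and }\ r^{-1}f\in L^2\quad\Longrightarrow\quad f\in\G.
\end{equation}
The space $C_0^\infty(\R^n\setminus0)$ is dense in $\G$. Indeed, by truncation it suffices to approximate bounded functions with compact support. One multiplies such a function by cutoffs $0\le\chi_j\le1$ vanishing near $0$, with $\chi_j\to1$ a.e.\ and $\|\nabla\chi_j\|\to0$, and then mollifies.

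Multiplication by $rV$ or by $|x\cdot\nabla V|^{\frac12}$ is bounded from $\G$ to $L^2$, since these functions belong to $M$ if $n\ge3$ and are $O(\rho)$ if $n=2$. So the forms
$$Q(f,g)=\scal{\nabla f,\nabla g}+\int Vf\bar g,\qquad \widetilde Q(f)=\|\nabla f\|^2-\int(V+x\cdot\nabla V)|f|^2$$
are continuous on $\G$. Writing $Q(f)=Q(f,f)$, either assumption gives
\begin{equation}\label{coercive}
\|\nabla f\|^2+\|\rho f\|^2\lesssim\min\big(Q(f),\widetilde Q(f)\big),\qquad f\in\G.
\end{equation}
Thus $\G$ is the form domain of $H$, and for $z\notin[0,\infty)$ the resolvent $R(z)$ extends to an isomorphism from the antidual $\G^*$ onto $\G$.

If $n\ge3$, or if $n=2$ and $V\in L^1$, then $\Hs^2\subset\G$ continuously (for $n=2$, because $\Hs^2\subset L^\infty$). For $h\in L^2$ we then have $(H-z)R_0(z)h=h+VR_0(z)h$ in $\G^*$ and $(-\Delta-z)R(z)h=h-VR(z)h$ in $\Hs^{-2}$. This gives the two resolvent identities
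\begin{align}
R(z)h&=R_0(z)h-R(z)VR_0(z)h,\label{res1}\\
R(z)h&=R_0(z)h-R_0(z)VR(z)h.\label{res2}
\end{align}

\section{A multiplier estimate}\label{S4}

The following theorem is the heart of the paper.

\begin{theorem}\label{key}
Let $n\ge2$ and $z\in\C\setminus[0,\infty)$, and write $z=-\kappa^2$ with $\kappa=a+ib$, $a>0$, $b\in\R$. Let $f,rf\in L^2$, $u=R(z)f$ and $v=e^{ibr}u$. Then
$$\|\nabla v\|^2+\|\rho v\|^2\lesssim\|rf\|^2+|\scal{f,u}|.$$
\end{theorem}

We first record some standard integrations by parts. For $g,h\in\Hs^1$,
\begin{equation}\label{ibp}
\scal{\partial_rg,h}+\scal{g,\partial_rh}=-(n-1)\int\frac{g\bar h}r,\qquad \|r^{-\frac12}g\|^2\le2\|g\|\,\|\nabla g\|.
\end{equation}
On $C_0^\infty(\R^n)$ the identity says that $\operatorname{div}(x/r)=(n-1)/r$, and the inequality follows by taking $h=g$. Both extend to $\Hs^1$ by density. Now let
$$D=x\cdot\nabla+\frac{n-1}2.$$

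\begin{lemma}\label{virial}
If $v$, $rv$ and $Dv$ belong to $\G$, then
$$2\re\scal{v,Dv}=-\|v\|^2,\qquad 2\re Q(v,Dv)=\widetilde Q(v),\qquad 2\re Q(v,rv)\ge-\|v\|\,\|\nabla v\|.$$
\end{lemma}

\begin{proof}
On its maximal domain, $D+\frac12$ is the skew-adjoint generator of dilations. Hence $2\re\scal{h,Dh}=-\|h\|^2$ whenever $h,Dh\in L^2$. We apply this to $v$, and to $\partial_jv$ using $D\partial_jv=\partial_jDv-\partial_jv$. This gives the first identity and $2\re\scal{\nabla v,\nabla Dv}=\|\nabla v\|^2$. For the potential term,
$$2\re\int Vv\,\overline{Dv}=2\re\scal{rVv,\partial_rv}+(n-1)\int V|v|^2=-\int(V+x\cdot\nabla V)|v|^2.$$
The last equality holds on $C_0^\infty(\R^n\setminus0)$ by the definition of $x\cdot\nabla V$, and both of its sides are continuous on $\G$. This proves the second identity. Finally, $r^{\frac12}v\in\G$ because $v,rv\in\G$ and $r^{-\frac12}v\in L^2$. Expanding the gradients gives
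$$\re Q(v,rv)=Q(r^{\frac12}v)-\tfrac14\|r^{-\frac12}v\|^2,$$
and we conclude from $Q\ge0$ and \eqref{ibp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The function $u\in\G$ satisfies
\begin{equation}\label{weakeq}
Q(u,\varphi)+\kappa^2\scal{u,\varphi}=\scal{f,\varphi},\qquad\varphi\in\G.
\end{equation}

\noindent\emph{Step 1: the multiplier belongs to $\G$.} By \eqref{member}, we may take $\varphi\in x_jC_0^\infty(\R^n)$ in \eqref{weakeq}. Hence, in the sense of distributions on $\R^n$,
$$(-\Delta-z)(x_ju)=x_jf-x_jVu-2\partial_ju\in L^2.$$
Since $x_ju$ is tempered and $z\notin[0,\infty)$, the Fourier transform shows that $x_ju\in\Hs^2$. So $ru$ and $x\cdot\nabla u$ are in $\Hs^1$, and then in $\G$ by \eqref{member}. Multiplication by $e^{\pm ibr}$ preserves $\G$, and $Dv=e^{ibr}(Du+ibru)$. Therefore $v$, $rv$ and $Dv$ belong to $\G$, and so does
$$\phi:=Dv+arv.$$

\noindent\emph{Step 2: the identity.} We take $\varphi=e^{-ibr}\phi$ in \eqref{weakeq}. By \eqref{ibp},
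\begin{align*}
Q(e^{-ibr}v,e^{-ibr}\phi)&=Q(v,\phi)+b^2\scal{v,\phi}+ib\big(\scal{\partial_rv,\phi}-\scal{v,\partial_r\phi}\big)\\
&=Q(v,\phi)+b^2\scal{v,\phi}+2ib\int r^{-1}(Dv)\bar\phi.
\end{align*}
Since $b^2+\kappa^2=a^2+2iab$, we obtain
\begin{equation}\label{identity}
Q(v,\phi)+a^2\scal{v,\phi}+2ib\,\|r^{-\frac12}\phi\|^2=\scal{e^{ibr}f,\phi}.
\end{equation}
Take twice the real part. The third term disappears. Using Lemma \ref{virial} and dropping the term $2a^3\scal{v,rv}\ge0$, we find
\begin{equation}\label{ineq}
\widetilde Q(v)-a\|v\|\,\|\nabla v\|-a^2\|v\|^2\le2\|rf\|\big(\|\nabla v\|+a\|v\|\big)+(n-1)|\scal{f,u}|.
\end{equation}

\noindent\emph{Step 3: the error terms.} We have
$$\scal{f,u}=Q(u)+\kappa^2\|u\|^2=\big(\kappa\|u\|+iQ(u)^{\frac12}\big)\big(\kappa\|u\|-iQ(u)^{\frac12}\big).$$
Both factors have real part $a\|u\|=a\|v\|$, so $a^2\|v\|^2\le|\scal{f,u}|$. With $N^2=\|rf\|^2+|\scal{f,u}|$, \eqref{ineq} now gives
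$$\widetilde Q(v)\le3N\|\nabla v\|+(n+2)N^2,$$
and the theorem follows from \eqref{coercive}.
\end{proof}

\begin{remark}
In terms of $u$, the test function is $(D+\kappa r)u$. This is the multiplier of \cite[Section 2]{BPST} without its cutoff. Step 3 is modeled on the use of the inequality $|\im z|\,\|u\|^2\le|\scal{f,u}|$ in \cite{BVZ,BM}, where it serves in the sector $|\im z|<\re z$.
\end{remark}

\section{Free estimates}\label{S5}

Nothing in this section is new. The first estimate is due to Chanillo-Sawyer \cite{ChSa} and Chiarenza-Ruiz \cite{ChRu}; see also \cite[Lemma 4]{Fra}. For completeness we prove it by the classical dyadic argument (cf.\ \cite{Tom,ChRu}).

\begin{proposition}\label{freeres}
If $n\ge3$, then $\|w_1R_0(z)w_2f\|\lesssim\|w_1\|_M\|w_2\|_M\|f\|$ for all $w_1,w_2\in M$, $f\in C_0^\infty(\R^n)$ and $z\in\C\setminus[0,\infty)$.
\end{proposition}

\begin{proof}
By scaling, we may assume that $\|w_1\|_M=\|w_2\|_M=1$ and $z=-\kappa^2$ with $|\kappa|=1$, $\re\kappa>0$. By the standard integral formula for modified Bessel functions, $R_0(z)$ is the convolution with
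$$K(x)=c_n\,e^{-\kappa r}r^{-\frac{n-1}2}A(r),\qquad A(r)=\int_0^\infty e^{-t}\big(2\kappa t+t^2/r\big)^{\frac{n-3}2}dt.$$
In particular $|K|\lesssim r^{2-n}$ for $r\le2$, and $|A^{(m)}(r)|\le C_mr^{-m}$ for $r\ge1$. Use a smooth radial dyadic partition of unity to write $K=\sum_{j\ge0}K_j$, with $K_0$ supported in $\{r\le2\}$ and $K_j$ in $\{2^{j-1}\le r\le2^{j+1}\}$ for $j\ge1$. Let $T_jf=w_1\,(K_j*(w_2f))$. The kernel of $T_0$ is dominated by a multiple of that of $|w_1|(-\Delta)^{-1}|w_2|$, which is bounded on $L^2$ by \eqref{FP} and its dual.

For $j\ge1$ we have
$$\|K_j\|_{L^\infty}\lesssim2^{-j\frac{n-1}2},\qquad\|\widehat{K_j}\|_{L^\infty}\lesssim2^j.$$
To see the second bound, write $\widehat{K_j}(\xi)$ in polar coordinates $x=r\omega$. If $|\xi|\ge\frac12$, integrate first in $\omega$ and use $|\int_{\mathbb S^{n-1}}e^{-ir\omega\cdot\xi}d\omega|\lesssim r^{-\frac{n-1}2}$. If $|\xi|\le\frac12$, then $|\kappa+i\omega\cdot\xi|\ge\frac12$, and $n$ integrations by parts in $r$ against $e^{-r(\kappa+i\omega\cdot\xi)}$ give the bound $O(1)$.

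Let $\frac1q=\frac12-\frac1{2\sigma}$. By the Riesz-Thorin theorem, convolution with $K_j$ maps $L^{q'}$ to $L^q$ with norm $O(2^{j(1-\frac{n+1}{2\sigma})})$. Tile $\R^n$ by cubes of side $2^j$. The operator $T_j$ couples each cube with a bounded number of cubes, and on each cube the $L^{2\sigma}$ norms of $w_1$ and $w_2$ are $O(2^{j(\frac n{2\sigma}-1)})$. By H\"older's inequality,
$$\|T_j\|_{L^2\to L^2}\lesssim2^{j(1-\frac{n+1}{2\sigma})}\,2^{j(\frac n\sigma-2)}=2^{j(\frac{n-1}{2\sigma}-1)}.$$
This is summable since $\sigma>\frac{n-1}2$.
\end{proof}

For two admissible pairs we set
$$X=L^p((0,\infty);L^{q,2}),\qquad Y=L^{\tilde p'}((0,\infty);L^{\tilde q',2}),\qquad L^2_{t,x}=L^2((0,\infty)\times\R^n).$$

\begin{proposition}\label{freestr}
Under the hypotheses of Theorem \ref{T3}, let $u_0=e^{it\Delta}\psi-i\Gamma_0F$ and $G\in L^2_{t,x}$. Then
$$\|u_0\|_X+\|\rho u_0\|_{L^2_{t,x}}\lesssim\|\psi\|+\|F\|_Y,\qquad\|\Gamma_0(\rho G)\|_X\lesssim\|G\|_{L^2_{t,x}}.$$
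\end{proposition}

Here $\Gamma_0(\rho G)$ is a Bochner integral in $\Hs^{-2}$, as multiplication by $\rho$ is bounded from $L^2$ to $\Hs^{-2}$.

\begin{proof}
The bound on $\|u_0\|_X$, for all admissible pairs, is the theorem of Keel and Tao \cite[Theorem 10.1]{KT}. If $n\ge3$, the other two bounds follow from it by choosing $(2,2^*)$ as one of the pairs, since $\rho\in L^{n,\infty}$ by Lemma \ref{weak}.

Let $n=2$. For $\psi$ in the Schwartz class,
$$e^{it\Delta}\psi(x)=c\int_0^\infty e^{-it\lambda}\int_{\mathbb S^1}e^{i\sqrt\lambda\,x\cdot\omega}\,\widehat\psi(\sqrt\lambda\,\omega)\,d\omega\,d\lambda.$$
Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality in $\omega$ give $\|e^{it\Delta}\psi(x)\|_{L^2_t}\lesssim\|\psi\|$ for every $x$. Hence $\|we^{it\Delta}\psi\|_{L^2_{t,x}}\lesssim\|w\|\,\|\psi\|$ for all $w,\psi\in L^2$. By duality and composition with the homogeneous Strichartz estimate, the kernels $we^{i(t-s)\Delta}$ and $e^{i(t-s)\Delta}w$ define operators $Y\to L^2_{t,x}$ and $L^2_{t,x}\to X$ of norm $O(\|w\|)$.

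We now use the Christ-Kiselev lemma (\cite{CK}, \cite[Lemma 3.1]{SmSo}). It states that if a locally integrable operator-valued kernel defines a bounded map from $L^\alpha_t$ to $L^\beta_t$ with $\alpha<\beta$, then restricting the kernel to $s<t$ increases the norm at most by a factor $C(\alpha,\beta)$. Here $\tilde p'<2<p$. For $w=\min(\rho,m)$, the two kernels are locally integrable, since the dispersive estimate bounds their norms by $C_m|t-s|^{-2/\tilde p}$ and $C_m|t-s|^{-2/p}$. The bounds given by the lemma are uniform in $m$ because $\rho\in L^2$, and we let $m\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{S6}

\subsection{Proof of Theorem \ref{T1}}

Let $n\ge3$. In Theorem \ref{key}, Hardy's inequality gives $|\scal{f,u}|\lesssim\|rf\|\,\|\nabla v\|$, so $\|\nabla v\|\lesssim\|rf\|$. Since $|u|=|v|$, \eqref{FP} yields
\begin{equation}\label{oneside}
\|wR(z)f\|\lesssim\|w\|_M\|rf\|,\qquad w\in M.
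\end{equation}
By density this holds whenever $rf\in L^2$, because $\|f\|_{\G^*}\lesssim\|rf\|$. Now let $f\in C_0^\infty(\R^n)$. By \eqref{res1} and \eqref{oneside},
$$\|w_1R(z)w_2f\|\lesssim\|w_1R_0(z)w_2f\|+\|w_1\|_M\|rVR_0(z)w_2f\|.$$
As $rV\in M$, Proposition \ref{freeres} applies to both terms. This proves (1).

Let $n=2$, $f\in C_0^\infty(\R^2\setminus0)$ and $u=R(z)\rho f$. Since $r\rho$ is bounded, Theorem \ref{key} gives
$$\|\rho u\|^2\lesssim\|f\|^2+\|f\|\,\|\rho u\|.$$
This proves (2).\qed

\medskip

The weights in Theorem \ref{T1} are bounded from $\G$ to $L^2$ and from $L^2$ to $\G^*$, so both estimates extend to all $f\in L^2$. In particular, using Lemma \ref{weak} if $n\ge3$, we have in every dimension
\begin{equation}\label{BS}
\|\rho R(z)\rho\|_{L^2\to L^2}\lesssim1,\qquad z\in\C\setminus[0,\infty).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

We use the Lorentz space version of the usual converse to H\"older's inequality. Given $f\in L^{2_*,2}$, let $m_j=|\{|f|>2^j\}|$ for $j\in\mathbb Z$. Set $w=m_j^{-1/n}$ and $g=f/w$ on $\{2^j<|f|\le2^{j+1}\}$, and $w=g=0$ where $f=0$. The set $\{w>t\}$ is contained in the union of the nested sets $\{|f|>2^j\}$ with $m_j<t^{-n}$, so its measure is at most $t^{-n}$. Hence
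$$f=wg,\qquad\|w\|_M\lesssim\|w\|_{L^{n,\infty}}\le1,\qquad\|g\|^2\le4\sum_j4^jm_j^{1+\frac2n}\lesssim\|f\|_{L^{2_*,2}}^2.$$
Factorize $f_1,f_2\in L^2\cap L^{2_*,2}$ in this way. Theorem \ref{T1} gives
$$|\scal{R(z)f_1,f_2}|=|\scal{w_2R(z)w_1g_1,g_2}|\lesssim\|f_1\|_{L^{2_*,2}}\|f_2\|_{L^{2_*,2}},$$
and the result follows by duality.\qed

\subsection{Proof of Theorem \ref{T3}}

As in \cite{RoSc,BPST} we treat $Vu$ as a source term, and as in \cite{Kato,Dan} we use Plancherel's theorem in time. By time reversal it suffices to consider $t>0$. Truncating $F$ in time, we may assume that $F\in L^1((0,\infty);L^2)$. Then $u$ and $u_0=e^{it\Delta}\psi-i\Gamma_0F$ are bounded and continuous with values in $L^2$. For $\im z>0$, let $\Lap u(z)=\int_0^\infty e^{izt}u(t)\,dt$. Since $\int_0^\infty e^{izt}e^{-itH}dt=-iR(z)$, we have
$$\Lap u(z)=R(z)h,\qquad\Lap u_0(z)=R_0(z)h,$$
with the same $h=-i\psi-\Lap F(z)\in L^2$.

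The first resolvent identity \eqref{res1} and \eqref{BS} give $\|\rho\Lap u(z)\|\lesssim\|\rho\Lap u_0(z)\|$. We square this and integrate over the line $\im z=\varepsilon$. Plancherel's theorem, applied with the bounded weights $\min(\rho,m)$ and followed by monotone convergence, turns the result into $\|e^{-\varepsilon t}\rho u\|_{L^2_{t,x}}\lesssim\|e^{-\varepsilon t}\rho u_0\|_{L^2_{t,x}}$. Letting $\varepsilon\to0$, we get
\begin{equation}\label{compare}
\|\rho u\|_{L^2_{t,x}}\lesssim\|\rho u_0\|_{L^2_{t,x}}.
\end{equation}
In particular $G=(\sgn V)\rho u$ belongs to $L^2_{t,x}$, and $\rho G=Vu$. We claim that
$$u=u_0-i\Gamma_0(\rho G).$$
Indeed, both sides are continuous functions of $t$ with values in $\Hs^{-2}$ and at most polynomial growth, and their Laplace transforms agree by the second resolvent identity \eqref{res2}. Proposition \ref{freestr} and \eqref{compare} now give
$$\|u\|_X\lesssim\|u_0\|_X+\|\rho u_0\|_{L^2_{t,x}}\lesssim\|\psi\|+\|F\|_Y,$$
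which is the desired estimate.\qed

\begin{remark}
Theorem \ref{T3} does not really depend on Proposition \ref{freeres}, since \eqref{BS} follows directly from \eqref{oneside} when $n\ge3$. Indeed, let $W=r|V|\in M$. By \eqref{oneside} and duality, $WR(z)r^{-1}$ and $r^{-1}R(z)W$ are uniformly bounded on $L^2$. Let $f,g\in L^2$ vanish outside a set on which $r$ and $|V|$ lie between two positive constants. The function
$$\zeta\mapsto\scal{W^\zeta r^{\zeta-1}R(z)W^{1-\zeta}r^{-\zeta}f,g}$$
is entire, bounded for $0\le\re\zeta\le1$, and $O(\|f\|\,\|g\|)$ on the boundary of this strip. The three lines theorem at $\zeta=\frac12$ gives $|\scal{\rho R(z)\rho f,g}|\lesssim\|f\|\,\|g\|$, and \eqref{BS} follows by density.
\end{remark}

\end{document}
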